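\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\lag}{\mathcal{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\arraystretch}{1.5}

\title[Optimal bounds at caustics]{Optimal sup-norm bounds for weakly
Lagrangian distributions at caustics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider semiclassical families that concentrate at scale
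$h^{1-\delta}$ on a Lagrangian submanifold of $T^*X$. Gomes and Wunsch
bounded their sup-norms near a stable simple caustic when $\delta$ lies
below a threshold. We find the exact order of growth for every
$\delta\in[0,1)$ and every simple singularity, stable or not. The
exponent is piecewise linear in $\delta$, with two corners in type $E$,
and a logarithm appears in type $D$. For quasimodes we remove the
$\ep$-loss from the known estimate, and obtain the exact order whenever
the Hamilton flow is transverse to the fibers. For $\delta\geq1/3$ we
determine the order of growth for an arbitrary Lagrangian in terms of
volumes.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth manifold of dimension $n$ and $\lag\subset T^*X$ a
compact Lagrangian submanifold. The examples to keep in mind are the
invariant tori of integrable and KAM Hamiltonians, on which
eigenfunctions of the quantized Hamiltonian may concentrate as
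$h\downarrow0$. The size of such functions depends on how fast they
concentrate, and on the singularities of the projection
$\pi\colon\lag\to X$, whose critical values form the caustic. Gomes and
Wunsch \cite{GW} quantified the speed of concentration as follows. We
use the semiclassical calculus of \cite{Zw}, with principal symbols
independent of $h$.

\begin{definition}
Let $0\leq\delta<1$. A compactly microlocalized family $u_h$ is
\emph{$\delta$-Lagrangian} with respect to $\lag$ if
\[
\|A_1\cdots A_Nu_h\|_{L^2}=O(h^{N(1-\delta)})
\]
for all $N\geq0$ and all $A_j\in\Psi_h^{-\infty}(X)$ whose principal
symbols vanish on $\lag$.
\end{definition}

The case $\delta=0$ is that of Lagrangian distributions \cite{Al}. At a
simple singularity in the sense of Arnol'd \cite{Ar} these are
$O(h^{-\kappa})$, where $\kappa$ is the order of the caustic \cite{Du}.
(We omit $\delta=1$, where the condition no longer involves $\lag$.)
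Throughout, $P$ denotes a semiclassical pseudodifferential operator
whose principal symbol $p$ is real and vanishes on $\lag$. We call $u_h$
a \emph{quasimode} if $Pu_h=O_{L^2}(h)$.

The main theorem of \cite{GW} concerns stable simple singularities and
$\delta<\delta_0$, with $\delta_0$ as in Table~\ref{tab:orders}. It
gives $\|u_h\|_{L^\infty}=O(h^{-\kappa-n\delta/2})$ in general, and
$O(h^{-\kappa-(n-1)\delta/2-\ep})$ for quasimodes of an operator of real
principal type. Past the threshold, \cite{GW} treats one case, the fold
in dimension one, and finds a different sharp exponent there. We know of
no later improvement of these results. Related pointwise bounds have
been proved for joint eigenfunctions of quantum integrable systems
\cite{GT,WX}, for joint quasimodes of two operators with tangent
characteristic sets \cite{Ta,BT}, and for spectral projectors on certain
integrable surfaces \cite{CC}. Those works do not address the dependence
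on $\delta$ at higher singularities.

Define $\kappa(\delta)=\kappa$ for $\delta\leq\delta_*$, and by
Table~\ref{tab:orders} for $\delta\geq\delta_*$. At a regular point of
$\pi$ (type $A_1$) put $\kappa(\delta)=\kappa=0$. Set
\[
K_\delta(h)=\begin{cases}
h^{-\kappa(\delta)}(\log 1/h)^{1/2}&\text{in type $D_\mu$ with
$\mu\geq5$, if }\delta>\delta_*,\\
h^{-\kappa(\delta)}&\text{otherwise.}
\end{cases}
\]

\begin{table}[ht]
\[
\begin{array}{||l|c|c|c|c|c||}\hline\hline
\text{Type}&\kappa&\delta_*&\kappa(\delta),\ \delta_*\leq\delta\leq\frac13
&\kappa(\delta),\ \delta\geq\frac13&\delta_0\\ \hline
A_\mu,\ \mu\geq2&\frac12-\frac1{\mu+1}&\frac1{\mu+1}&
\frac{\mu-1}{2\mu}(1-\delta)&\frac{\mu-1}{2\mu}(1-\delta)&\frac1{\mu+1}\\ \hline
D_\mu,\ \mu\geq4&\frac12-\frac1{2(\mu-1)}&\frac1{\mu-1}&
\frac12(1-\delta)&\frac12(1-\delta)&\frac1\mu\\ \hline
E_6&\frac5{12}&\frac14&\frac12-\frac\delta3&\frac7{12}(1-\delta)&\frac16\\ \hline
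E_7&\frac49&\frac29&\frac59-\frac\delta2&\frac7{12}(1-\delta)&\frac17\\ \hline
E_8&\frac7{15}&\frac15&\frac{13}{24}-\frac{3\delta}8&\frac58(1-\delta)&\frac18\\
\hline\hline
\end{array}
\]
\caption{Optimal orders. The last column is the threshold of \cite{GW};
for $D_\mu^+$ with $\mu$ even it is $1/(\mu-1)$.}\label{tab:orders}
\end{table}

Our main result is the following. Here and below $h$ is small, and
$\lesssim$ denotes an inequality up to a constant independent of $h$.

\begin{theorem}\label{thm:main}
Suppose that $\pi$ has a simple singularity, not necessarily stable, at
$\gamma\in\lag$. Let $0\leq\delta<1$, and let $u_h$ be
$\delta$-Lagrangian and microsupported sufficiently close to $\gamma$.
\begin{enumerate}
\item[(i)] We have $\|u_h\|_{L^\infty}\lesssim h^{-n\delta/2}K_\delta(h)$.
\item[(ii)] If $u_h$ is a quasimode and $\pa_\xi p(\gamma)\neq0$, then
\[\|u_h\|_{L^\infty}\lesssim h^{-(n-1)\delta/2}K_\delta(h).\]
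\item[(iii)] If $u_h$ is a quasimode and $dp(\gamma)\neq0$, then
\[\|u_h\|_{L^\infty}\lesssim h^{-(n-1)\delta/2-\kappa}.\]
\end{enumerate}
The bounds \textup{(i)} and \textup{(ii)} are optimal for every $\lag$,
$\gamma$, $\delta$ and $P$ as above: each is attained, up to a constant,
by an $L^2$-normalized family that satisfies its hypotheses and is
microsupported as close to $\gamma$ as we please.
\end{theorem}

Since $K_\delta(h)\lesssim h^{-\kappa}$, both estimates of \cite{GW} hold
with no threshold, no $\ep$, and no stability assumption. The first of
them is optimal exactly when $\delta\leq\delta_*$, and it improves by a
power of $h$ when $\delta>\delta_*$. Part (ii) covers Laplace
eigenfunctions, and Schr\"odinger eigenfunctions away from $\xi=0$. The
condition $\pa_\xi p\neq0$ cannot be dropped from (ii); see
Remark~\ref{rem:vertical}. We do not determine the best exponent for each
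individual $P$ with $\pa_\xi p(\gamma)=0$. We also note that our
extremizers in (ii) are quasimodes, not exact eigenfunctions.

For $\delta\geq1/3$ no hypothesis on the singularities is needed. Fix a
metric on $X$ and a smooth positive density on $\lag$, and put
\[
\V(r)=\sup_{x\in X}\operatorname{vol}\big(\lag\cap\pi^{-1}B(x,r)\big).
\]

\begin{theorem}\label{thm:volume}
Let $\lag$ be any compact Lagrangian submanifold and $1/3\leq\delta<1$.
Every $\delta$-Lagrangian family satisfies
\[
\|u_h\|_{L^\infty}\lesssim h^{-n/2}\,\V(h^{1-\delta})^{1/2}.
\]
For quasimodes with $\pa_\xi p\neq0$ on $\lag$, the right side may be
multiplied by $h^{\delta/2}$. Both bounds are attained by
$L^2$-normalized families.
\end{theorem}

This includes the corners and blowdowns left aside in \cite[\S3]{GW}. By
Theorem~\ref{thm:main}, the volume formula ceases to give the optimal
order when $\delta<1/3$, already for a fold.

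The proof in \cite{GW} estimates the amplitude in $L^\infty$ and inducts
over the adjacencies of singularities. We keep the amplitude in $L^2$.
By duality, the optimal bound is then an $L^2$ average of the
\emph{classical} caustic integral over a ball of radius $h^{1-\delta}$.
We estimate this average directly, uniformly over a versal unfolding.
Section~\ref{sec:tori} explains the removal of $\ep$ on flat tori.
Sections~\ref{sec:sing} and \ref{sec:HM} give the normal forms and the
duality argument. Sections~\ref{sec:below} and \ref{sec:beyond} treat
$\delta\leq\delta_*$ and $\delta>\delta_*$, and construct the extremizers.

We write throughout
\[
\rho=h^\delta,\qquad r=h/\rho,\qquad
\|a\|_{N,\rho}^2=\sum_{|\alpha|\leq N}\|(\rho\pa)^\alpha a\|_{L^2}^2.
\]
A family $a$ is \emph{admissible} if $\|a\|_{N,\rho}=O(1)$ for every
$N$. Smooth cutoffs and changes of variables on compact sets preserve
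admissibility.

\section{Flat tori}\label{sec:tori}

The model case of \cite[\S2]{GW} already shows why no $\ep$ is lost. Let
$X=\RR^n/2\pi\ZZ^n$ and $\lag=\{\xi=\omega\}$ with $|\omega|=1$. If
$u_h=\sum c_\alpha e^{i\alpha\cdot x}$ is a $\delta$-Lagrangian quasimode
of $|hD|^2-1$, then
\[
\sum\ang{\rho(\alpha-\omega/h)}^{2N}|c_\alpha|^2=O(1)\ \text{ for all }N,
\qquad \sum\ang{|\alpha|-1/h}^2|c_\alpha|^2=O(1).
\]
By H\"older's inequality, $\sum m_\alpha^2|c_\alpha|^2=O(1)$ for the weight
\[
m_\alpha=\ang{|\alpha|-1/h}^{3/4}\ang{\rho(\alpha-\omega/h)}^n.
\]
A spherical shell of unit thickness contains $O(R^{n-1})$ lattice points
of any ball of radius $R\geq1$. Hence
$\sum m_\alpha^{-2}\lesssim\rho^{-(n-1)}$, and Cauchy--Schwarz gives
$\|u_h\|_{L^\infty}\lesssim h^{-(n-1)\delta/2}$. The equation supplies a
full derivative along the flow, while anything more than half a
derivative suffices. The surplus pays for the interpolation.

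\section{Simple singularities of Lagrangian projections}\label{sec:sing}

Fix $\gamma\in\lag$ and let $k$ be the dimension of the kernel of $d\pi$
at $\gamma$. Choose coordinates $x=(x',x'')\in\RR^k\times\RR^{n-k}$
centered at $\pi(\gamma)$ with $d\pi(T_\gamma\lag)=\{x'=0\}$. After
multiplying $u_h$ by a plane wave, we may assume $\gamma=(0,0)$. Then
$y=(\theta,x'')$, with $\theta=\xi'$, are coordinates on $\lag$, and the
kernel of $d\pi$ at $\gamma$ is spanned by the $\pa_{\theta_j}$. Near
$\gamma$,
\[
\lag=\{(x,\pa_x\phi):\pa_\theta\phi=0\},\qquad
\phi(x,\theta)=x'\cdot\theta-S(\theta,x''),
\]
where $S\in C_c^\infty(\RR^n)$ is real and $S$, $dS$, $\pa_\theta^2S$
vanish at $0$.

The singularity is \emph{simple} if $k=0$, or if $\phi(0,\cdot)$ agrees,
up to sign and a change of variables, with $f=F(\cdot,0)$ for one of the
families $F(\theta,\lambda)$ in Table~\ref{tab:forms}. There $[m]$ stands
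for a polynomial of degree at most $m$ in the last $\theta$ variable,
whose coefficients are among the parameters $\lambda$. Stability would
require in addition that $\phi$ be a versal unfolding; we never use this.

\begin{table}[ht]
\[
\begin{array}{||l|l|c||}\hline\hline
\text{Type}&F(\theta,\lambda)&d\\ \hline
A_\mu&\theta^{\mu+1}+[\mu-1]&\\ \hline
D_\mu,\ \mu\geq5&\theta_1^2\theta_2+\lambda_1\theta_1\pm\theta_2^{\mu-1}+[\mu-2]&\\ \hline
D_4&\frac13\theta_1^3+\theta_1(\pm\theta_2^2+[0])+[2]&2\\ \hline
E_6&\frac13\theta_1^3+\theta_1[2]\pm\theta_2^4+[2]&3\\ \hline
E_7&\frac13\theta_1^3+\theta_1(\theta_2^3+[1])+[4]&3\\ \hline
E_8&\frac13\theta_1^3+\theta_1[3]+\theta_2^5+[3]&4\\ \hline\hline
\end{array}
\]
\caption{Versal unfoldings, and an auxiliary integer $d$.}\label{tab:forms}
\end{table}

In the last four rows we write
\begin{equation}\label{GH}
F=\tfrac13\theta_1^3+\theta_1G(\theta_2)+H(\theta_2).
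\end{equation}

We use two classical facts. Let $\Phi(\theta,\nu)$ be any smooth real
function near $(0,0)$ with $\Phi(\cdot,0)=\phi(0,\cdot)$. The monomials
multiplying the parameters in $F$ span the local algebra of $f$. The
versality theorem \cite[\S8]{AGV} therefore gives, near the origin,
\begin{equation}\label{versal}
\Phi(\theta,\nu)=\pm F(\vartheta(\theta,\nu),\lambda(\nu)),
\end{equation}
where $\vartheta$ and $\lambda$ are smooth and vanish at the origin, and
$\vartheta(\cdot,\nu)$ is a local diffeomorphism. Next, by Duistermaat's
estimate \cite[\S4.3]{Du} (also the case $\delta=0$ of \cite[\S5]{GW}),
for smooth $c$ supported sufficiently near the origin,
\begin{equation}\label{duis}
\sup_\nu\Big|\int e^{i\Phi(\theta,\nu)/h}c(\theta,\nu)\,d\theta\Big|
\lesssim h^{k/2-\kappa}.
\end{equation}

Finally, let $\Pi$ be a polynomial on $\RR$ of degree $m\geq1$ whose
leading coefficient has modulus at least $1$. Factoring $\Pi$, and then
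summing dyadically, gives
\begin{equation}\label{sublevel}
|\{|\Pi|\leq\ep\}|\leq2m\ep^{1/m},\qquad
\int_\RR\ang{\Pi/\ep}^{-\alpha}\leq C_{m,\alpha}\ep^{1/m}\quad(\alpha>1/m).
\end{equation}

\section{The H\"ormander--Melrose representation and duality}\label{sec:HM}

Since $\delta<1$, ellipticity gives $\WF_hu_h\subset\lag$. Microlocal
cutoffs preserve both $\delta$-Lagrangian regularity and the quasimode
property, so we may work near $\gamma$. The singularity is arbitrary in
this section. Our families are compactly microlocalized, so errors that
are $O(h^\infty)$ in $L^2$ are so in $C^\infty$, and we omit them.

The operator
\[
Ua(x)=(2\pi h)^{-k/2}\int e^{i\phi(x,\theta)/h}a(\theta,x'')\,d\theta
\]
is unitary on $L^2(\RR^n)$. It is a Fourier integral operator whose
canonical transformation sends the point $(y,0)$ of the zero section to
the point of $\lag$ with coordinates $y$. The next lemma is a variant of
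the criterion in \cite[\S4]{GW}.

\begin{lemma}\label{lem:rep}
A family $u_h=Ua$ microsupported near $\gamma$ is $\delta$-Lagrangian if
and only if $a$ is admissible.
\end{lemma}

\begin{proof}
By Egorov's theorem \cite[Chapter 11]{Zw}, the first condition says that
$a$ is $\delta$-Lagrangian with respect to the zero section. Testing with
microlocal cutoffs of the $hD_{y_j}$ gives admissibility. Conversely, a
test operator for the zero section has the form $\sum B_jhD_{y_j}+hB_0$
with $B_j\in\Psi_h^{-\infty}$. A product of $N$ of these equals
$h^N\sum_{|\alpha|\leq N}B_\alpha D^\alpha$ with $B_\alpha$ uniformly
bounded on $L^2$. It therefore maps an admissible family to $O_{L^2}(r^N)$.
\end{proof}

Fix $\chi\in C_c^\infty(\RR^k;[0,1])$, equal to $1$ near $0$, whose
support is a small ball. Fix also a small ball $\Omega\subset\RR^{n-k}$
about $0$. With $\hat g(\zeta)=\int e^{-i\zeta\cdot\theta}g\,d\theta$,
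define
\[
g_{x''}=\chi\,e^{-iS(\cdot,x'')/h},\qquad
[g]_\rho=\sup_{\zeta_0\in\RR^k}\|\hat g\|_{L^2(B(\zeta_0,1/\rho))}.
\]
If $k=0$ we put $[g_{x''}]_\rho=1$. Note that
$\hat g_{x''}(-x'/h)=\int e^{i\phi/h}\chi\,d\theta$ is the classical
caustic integral.

\begin{lemma}\label{lem:dual}
Let $0\neq g\in L^2(\RR^k)$. The following hold with constants
independent of $g$ and $\rho$.
\begin{enumerate}
\item[(a)] $|\int e^{i\zeta_0\cdot\theta}gb\,d\theta|\lesssim
[g]_\rho\|b\|_{k,\rho}$ for all $\zeta_0$ and $b$.
\item[(b)] There are $\zeta_0$ and $b$ with $\|b\|_{N,\rho}\leq C_N$ for
all $N$ and $|\int e^{i\zeta_0\cdot\theta}gb\,d\theta|\gtrsim[g]_\rho$.
\item[(c)] If $\rho'\leq\rho$, then
$[g]_{\rho'}\lesssim(\rho/\rho')^{k/2}[g]_\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
The integral equals $(2\pi)^{-k}\int\hat g(\zeta-\zeta_0)\hat
b(-\zeta)\,d\zeta$. Tile $\RR^k$ by cubes $Q$ of side $1/\rho$. By
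Cauchy--Schwarz, $\sum_Q\|\hat b\|_{L^2(Q)}\lesssim\|b\|_{k,\rho}$, which
gives (a). For (b), choose $B(-\zeta_0,1/\rho)$ nearly extremal and let
$\hat b(-\zeta)$ be the $L^2$-normalization of
$\overline{\hat g(\zeta-\zeta_0)}\mathbf 1_{|\zeta|\leq1/\rho}$. For (c),
cover the larger ball by smaller ones.
\end{proof}

\begin{proposition}\label{prop:dual}
If $u_h$ is $\delta$-Lagrangian and microsupported close enough to
$\gamma$, then
\[
\|u_h\|_{L^\infty}\lesssim h^{-k/2}\rho^{-(n-k)/2}
\sup_{x''\in\Omega}[g_{x''}]_\rho.
\]
Conversely, given $x_h''\in\Omega$, there is an $L^2$-normalized
$\delta$-Lagrangian family with
\[
\|u_h\|_{L^\infty}\gtrsim h^{-k/2}\rho^{-(n-k)/2}[g_{x_h''}]_\rho.
\]
Its microsupport is close to $\gamma$ when $\supp\chi$ and $\Omega$ are
small.
\end{proposition}

\begin{proof}
Write $u_h=Ua$. We may assume that $a$ is supported in
$\{\chi=1\}\times\Omega$. Sobolev embedding in $x''$ at scale $\rho$
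gives $\|a(\cdot,x'')\|_{k,\rho}\lesssim\rho^{-(n-k)/2}$, and
Lemma~\ref{lem:dual}(a) gives the upper bound.

For the converse, take $\zeta_0$ and $b$ from Lemma~\ref{lem:dual}(b)
with $g=g_{x_h''}$. Let $\beta_0$ be a bump function of small support
with $\beta_0(0)=1$, and put
\begin{equation}\label{extremizer}
a=\chi(\theta)b(\theta)\,\rho^{-(n-k)/2}\beta_0((x''-x_h'')/\rho).
\end{equation}
This is admissible, and $u_h=Ua$ has the required size at
$(h\zeta_0,x_h'')$.

It remains to normalize. Suppose $\|u_h\|_{L^2}\leq M$, and let
$u_h^0=Ua^0$ for a fixed $a^0\in C_c^\infty$ supported near $0$ with norm
$2M$. Both of $u_h\pm u_h^0$ have $L^2$ norm in $[M,3M]$, and one of them
has sup-norm at least $\|u_h\|_{L^\infty}$. Divide that one by its $L^2$
norm.
\end{proof}

\subsection{Improvements for quasimodes}

Assume $dp(\gamma)\neq0$. Microlocally, $Q=U^{-1}PU$ is a
pseudodifferential operator with real principal symbol $q(y,\eta)$ and
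$q(y,0)=0$. The Hamilton vector field of $p$ on $\lag$ is
$\pa_\eta q(y,0)\cdot\pa_y$, and it is nonzero at $y=0$. Relabel the
coordinates as $y=(z,t)$, $\eta=(\sigma,\tau)$, with $t$ a single
variable and $\pa_\tau q(0,0)\neq0$. If $\pa_\xi p(\gamma)\neq0$, the
vector field is not in the kernel of $d\pi$, and \emph{we take $t$ to be
one of the variables $x''$}.

We straighten the flow by a Fourier integral operator, a standard device
(see \cite[Chapter 12]{Zw} and \cite{KTZ,Ta}). For small $t_0$, solve the
noncharacteristic Hamilton--Jacobi problem
\[
q(y,\pa_y\psi)=\tau,\qquad\psi(z,t_0,\eta)=z\cdot\sigma,
\]
near the origin, with $\pa_t\psi$ small. Uniqueness gives
\begin{equation}\label{psizero}
\psi(y,0)=0.
\end{equation}
At $t=t_0$ we have $\pa_z\pa_\sigma\psi=I$, $\pa_z\pa_\tau\psi=0$ and
$\pa_t\pa_\tau\psi\neq0$. Thus $\pa_z\pa_\sigma\psi$ and
$\pa_y\pa_\eta\psi$ are both invertible near the origin. Let
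$c(y,\eta)=c_1(y)c_2(\eta)$ be a cutoff of small support, equal to $1$
near the origin, and put
\[
Tv(y)=(2\pi h)^{-n/2}\int e^{i\psi(y,\eta)/h}c(y,\eta)v(\eta)\,d\eta.
\]
All estimates below are uniform in $t_0$, and $t_0=0$ unless we say
otherwise. Consider the conditions
\begin{equation}\label{vbounds}
\|\ang{\eta/r}^Nv\|_{L^2}=O(1)\ \text{ for all }N,\qquad
\|\ang{\tau/h}v\|_{L^2}=O(1).
\end{equation}

\begin{lemma}\label{lem:quasi}
If $Ua$ is a $\delta$-Lagrangian quasimode microsupported close to
$\gamma$, then $a=Tv$ for some $v$ satisfying \eqref{vbounds}.
Conversely, if $v$ satisfies \eqref{vbounds}, then $UTv$ is a
$\delta$-Lagrangian quasimode, and for every $N$,
\begin{align}
\int\|\ang{\eta/r}^Nv(\cdot,\tau)\|_{L^2(\RR^{n-1})}\,d\tau&\lesssim h^{1/2},
\label{vL1}\\
\sup_t\|Tv(\cdot,t)\|_{N,\rho}&\lesssim1.\label{trace}
\end{align}
\end{lemma}

\begin{proof}
Let $\F_h$ be the unitary semiclassical Fourier transform. Then $T\F_h$
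is a Fourier integral operator, elliptic at the origin, associated to
$(\pa_\eta\psi,\eta)\mapsto(y,\pa_y\psi)$. This map preserves the zero
section, by \eqref{psizero}, and pulls $q$ back to $\tau$. In particular,
\[
QT\F_h=T\F_h\,hD_t+O_{L^2\to L^2}(h).
\]
Apply a microlocal inverse of $T\F_h$ to $a$. By Egorov's theorem the
result $\tilde a$ is admissible and satisfies $hD_t\tilde a=O_{L^2}(h)$.
So $v=\F_h\tilde a$ satisfies \eqref{vbounds}.

Now assume \eqref{vbounds}. The displayed relation gives
$QTv=O_{L^2}(h)$. By H\"older's inequality,
\[
\|\ang{\tau/h}^{3/4}\ang{\eta/r}^Nv\|_{L^2}\leq
\|\ang{\tau/h}v\|_{L^2}^{3/4}\,\|\ang{\eta/r}^{4N}v\|_{L^2}^{1/4}=O(1).
\]
Since $\int\ang{\tau/h}^{-3/2}d\tau\lesssim h$, Cauchy--Schwarz gives
\eqref{vL1}.

By \eqref{psizero}, every $y$-derivative of $\psi$ is a combination of
the $\eta_j$ with smooth coefficients. As $\rho/h=1/r$, it follows that
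\[
(\rho\pa_y)^\alpha(e^{i\psi/h}c)=e^{i\psi/h}
\sum_{|\alpha'|\leq|\alpha|}(\eta/r)^{\alpha'}c_{\alpha\alpha'},
\]
with $c_{\alpha\alpha'}$ bounded in $C_c^\infty$. By H\"ormander's theorem
\cite{Ho}, an oscillatory integral operator on $\RR^m$ with such an
amplitude, and a phase with invertible mixed Hessian, has $L^2$ norm
$O(h^{m/2})$. Applied in $(y,\eta)$, this shows that $Tv$ is admissible.
Applied in $(z,\sigma)$ with $t$ and $\tau$ fixed, it bounds
$\|Tv(\cdot,t)\|_{N,\rho}$ by $Ch^{-1/2}$ times the left side of
\eqref{vL1}. This proves \eqref{trace}.
\end{proof}

\begin{proposition}\label{prop:quasi}
Suppose $\pa_\xi p(\gamma)\neq0$. Both statements of
Proposition~\ref{prop:dual} hold within the class of quasimodes, with
the right sides multiplied by $\rho^{1/2}$.
\end{proposition}

\begin{proof}
Write $x''=(x''',t)$, so that $z=(\theta,x''')$. By \eqref{trace},
Sobolev embedding is now needed only in $x'''$, and gives
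$\|a(\cdot,x'')\|_{k,\rho}\lesssim\rho^{-(n-k-1)/2}$. The upper bound
follows as before.

For the converse, let $x_h''=(x_h''',t_0)$, and let $a_0(z)$ be
$\rho^{1/2}$ times the restriction of \eqref{extremizer} to $t=t_0$. It
is admissible on $\RR^{n-1}$. We may assume that $c_1=1$ on
$\supp a_0\times\{t_0\}$. Take $\beta_1\in C_c^\infty(\RR)$ with integral
$\sqrt{2\pi}$, and set
\[
v(\sigma,\tau)=h^{-1/2}\beta_1(\tau/h)\,\F_ha_0(\sigma).
\]
Then \eqref{vbounds} holds, since $h\leq r$. In particular $v$ is
negligible where $c_2\neq1$. The initial condition for $\psi$ and Fourier
inversion give $Tv(z,t_0)=a_0(z)$. So $UTv$ has the required size at
$(h\zeta_0,x_h'')$. The normalization argument still applies, because
$Qa^0=O_{L^2}(h)$.
\end{proof}

\section{$L^\infty$ estimates below threshold}\label{sec:below}

We have $h^{-k/2}\rho^{-(n-k)/2}r^{k/2}=\rho^{-n/2}$. By
Propositions~\ref{prop:dual} and \ref{prop:quasi}, parts (i) and (ii) of
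Theorem~\ref{thm:main} and their optimality therefore reduce to the
following statement, which is trivial when $k=0$.

\begin{theorem}\label{thm:average}
At a simple singularity, if $\supp\chi$ and $\Omega$ are small enough,
then
\[
r^{k/2}K_\delta(h)\lesssim[g_0]_\rho\leq
\sup_{x''\in\Omega}[g_{x''}]_\rho\lesssim r^{k/2}K_\delta(h).
\]
\end{theorem}

\begin{proof}[Proof of the upper bound for $\delta\leq\delta_*$]
Choose a ball of values of $x'$ on which \eqref{versal} and \eqref{duis}
apply to $\phi$. Shrink $\supp\chi$ and $\Omega$ so that, for $x'$
outside this ball,
\begin{equation}\label{nonstat}
|\pa_\theta\phi|\gtrsim\ang{x'}\quad\text{on }\supp\chi.
\end{equation}
Then $|\hat g_{x''}|\lesssim h^{k/2-\kappa}$ everywhere, by \eqref{duis}
inside the ball and by nonstationary phase outside it. Hence
$[g_{x''}]_\rho\lesssim\rho^{-k/2}h^{k/2-\kappa}=r^{k/2}h^{-\kappa}$.
This argument is valid for every $\delta$.
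\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
By Lemma~\ref{lem:quasi},
\[
u_h(x)=(2\pi h)^{-(n+k)/2}\int v(\eta)\int
e^{i(\phi(x,\theta)+\psi(\theta,x'',\eta))/h}c(\theta,x'',\eta)\,d\theta\,d\eta,
\]
and only small $x$ need be considered. By \eqref{psizero}, the phase is
an unfolding of $\phi(0,\cdot)$ with parameters $\nu=(x,\eta)$. If $c$
has small enough support, \eqref{duis} bounds the inner integral by
$Ch^{k/2-\kappa}$. Cauchy--Schwarz in $\sigma$ and \eqref{vL1} give
$\|v\|_{L^1}\lesssim r^{(n-1)/2}h^{1/2}$. Therefore
\[
|u_h(x)|\lesssim h^{-n/2-\kappa}r^{(n-1)/2}h^{1/2}
=h^{-\kappa}\rho^{-(n-1)/2}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:vertical}
In type $A_\mu$, $\mu\geq2$, take
$P=x'-(\pa_\theta S)(hD_{x'},x'')$ near $\gamma$. Then $dp\neq0$ and
$Q=-hD_\theta$. For $a=\chi(\theta)\rho^{-(n-1)/2}\beta_0(x''/\rho)$, the
family $Ua$ is a $\delta$-Lagrangian quasimode. Since
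$\int e^{is^{\mu+1}}ds\neq0$, we have
$|Ua(0)|\asymp h^{-\kappa}\rho^{-(n-1)/2}$. So (iii) is attained for
every $\delta$, and the conclusion of (ii) fails for this $P$ when
$\delta>\delta_*$.
\end{remark}

\section{Beyond the threshold}\label{sec:beyond}

\subsection{The range $\delta\geq1/3$}

For an arbitrary singularity put
\[
V_{x''}(r)=\sup_{x'}\big|\{\theta\in\supp\chi:
|\pa_\theta\phi(x,\theta)|\leq r\}\big|,
\]
and define $V^\circ_{x''}(r)$ in the same way with $\{\chi=1\}$ in place
of $\supp\chi$. The next lemma reflects Berry's observation \cite{Be}
that the Wigner function of a Lagrangian state lives in a layer of width
$h^{2/3}$ about $\lag$.

\begin{lemma}\label{lem:wigner}
For any $0<\rho\leq h^{1/3}$, with $r=h/\rho$,
\[
C^{-1}V^\circ_{x''}(r)-C(\rho+\rho^3/h)V_{x''}(r)\leq
[g_{x''}]_\rho^2\leq CV_{x''}(r).
\]
\end{lemma}

\begin{proof}
Choose an even $m\in C_c^\infty(\RR^k)$ such that
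$w(\zeta)=\int e^{is\cdot\zeta}m(s)\,ds$ is nonnegative, and is at least
$1$ on the unit ball. Put
\[
W(x')=(2\pi)^{-k}\int w(\rho\zeta)|\hat g_{x''}(\zeta-x'/h)|^2\,d\zeta.
\]
Since $w$ decays rapidly, $\sup W\asymp[g_{x''}]_\rho^2$. Expanding the
square, with $\theta_\pm=\theta\pm\rho s/2$, gives
\[
W(x')=\iint m(s)\chi(\theta_+)\chi(\theta_-)
e^{i(\phi(x,\theta_+)-\phi(x,\theta_-))/h}\,ds\,d\theta.
\]
Only $\theta\in\supp\chi$ contributes, by convexity. The quadratic terms
in the phase cancel, so
\[
(\phi(x,\theta_+)-\phi(x,\theta_-))/h=
s\cdot\pa_\theta\phi(x,\theta)/r+O(\rho^3/h).
\]
Also $\chi(\theta_+)\chi(\theta_-)=\chi(\theta)^2+O(\rho)$. Both error
bounds hold with all $s$-derivatives on $\supp m$. Integrating by parts
in $s$, we find that the $s$-integral equals
\[
\chi(\theta)^2w(\pa_\theta\phi/r)+
O\big((\rho+\rho^3/h)\ang{\pa_\theta\phi/r}^{-k-1}\big).
\]
Since $\pa_\theta\phi=x'-\pa_\theta S$, tiling $x'$-space by cubes of
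side $r$ gives
$\int_{\supp\chi}\ang{\pa_\theta\phi/r}^{-k-1}d\theta\lesssim V_{x''}(r)$.
Both inequalities follow.
\end{proof}

We record a consequence. For each $L$ there is $\ep\in(0,1)$ such that,
for $\delta\geq1/3$,
\begin{equation}\label{lowervol}
V_{x''}(r/\ep)\leq LV^\circ_{x''}(r/\ep)\quad\Longrightarrow\quad
[g_{x''}]_\rho^2\gtrsim V^\circ_{x''}(r/\ep).
\end{equation}
Indeed, apply Lemma~\ref{lem:wigner} with $\ep\rho$ in place of $\rho$.
For small $\ep$ the error term is absorbed, and
Lemma~\ref{lem:dual}(c) returns us to the scale $\rho$.

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Cover $\lag$ by the interiors of finitely many sets
$\{\chi=1\}\times\Omega$ from Section~\ref{sec:HM}; the integer $k$
depends on the chart. Covering large balls by small ones shows that $\V$,
$V_{x''}$ and $V^\circ_{x''}$ change by bounded factors when their
argument is doubled.

Let $s$ be small. The product of
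$\{\theta\in\supp\chi:|\pa_\theta\phi(x,\theta)|\leq s\}$ with
$B(x'',s)$ is mapped by $\pi$ into a ball of radius $Cs$. Hence
\[
V_{x''}(s)\lesssim s^{k-n}\V(s)
\]
in every chart. Conversely, one chart carries a fixed proportion of the
volume over a nearly extremal ball of radius $s$. By Fubini's theorem,
some $x''\in\Omega$ in that chart satisfies
\[
V^\circ_{x''}(s)\gtrsim s^{k-n}\V(s).
\]
Now $h^{-k/2}\rho^{-(n-k)/2}r^{(k-n)/2}=h^{-n/2}$. The upper bounds
follow from a microlocal partition of unity, Lemma~\ref{lem:wigner}, and
Propositions~\ref{prop:dual} and \ref{prop:quasi}. For the lower bounds,
use for each $h$ the chart and the point $x''$ just found with $s=r/\ep$,
and apply \eqref{lowervol} and the same two propositions.
\end{proof}

We next compute the volumes for simple singularities with $k=2$. Recall
the notation \eqref{GH}.

\begin{lemma}\label{lem:resultant}
Let $F$ have type $D_4$, $E_6$ or $E_8$, so that $\mu=2d$, where $\mu$ is
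the subscript. Let $s,\ep>0$ and $0\leq\ep'\leq s^2$. Let $Z$ be the set
of $\theta_2$ for which there is a $\theta_1$ with
\[
|\theta_1|\leq s,\qquad|\pa_1F|\leq\ep',\qquad|\pa_2F|\leq\ep.
\]
Then, uniformly for all values of the parameters $\lambda$,
\[
|Z|\lesssim\ep^{2/\mu}+(\ep s^3)^{1/(\mu+1)}+(\ep's^4)^{1/(\mu+2)}.
\]
\end{lemma}

\begin{proof}
We have $\pa_1F=\theta_1^2+G$ and $\pa_2F=\theta_1G'+H'$, so
\[
\Pi:=(H')^2+G(G')^2=\pa_2F\,(\pa_2F-2\theta_1G')+(G')^2\pa_1F.
\]
By Table~\ref{tab:forms}, $\Pi$ is a polynomial in $\theta_2$ of degree
$\mu$, with leading coefficient $\pm4$, $16$ or $25$ respectively.

Let $\ell>0$ be the measure of the intersection of $Z$ with a bounded
interval. On $Z$ we have $|G|\leq2s^2$. Since $G$ has at most three
intervals of monotonicity, $\int_Z|G'|\leq12s^2$. Thus
$|G'|\leq24s^2/\ell$ on a subset of $Z$ of measure at least $\ell/2$. On
this subset $|\Pi|\lesssim\ep^2+\ep s^3/\ell+\ep's^4/\ell^2$. By
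\eqref{sublevel},
\[
\ell^\mu\lesssim\ep^2+\ep s^3/\ell+\ep's^4/\ell^2,
\]
and the claim follows.
\end{proof}

\begin{lemma}\label{lem:volumes}
Put $\Upsilon(r)=r\log(1/r)$ in type $D_\mu$ with $\mu\geq5$, and
$\Upsilon(r)=r^{1/2+1/d}$ in types $D_4$, $E_6$, $E_7$, $E_8$. For all
small $r>0$ and all $x''\in\Omega$,
\[
V_{x''}(r)\lesssim\Upsilon(r)\lesssim V_0^\circ(r).
\]
\end{lemma}

\begin{proof}
By \eqref{nonstat} only small $x'$ matter. By \eqref{versal}, it suffices
to bound the measure of $E=\{|\theta|\leq1:|\nabla F|\leq r\}$ from above
uniformly in $\lambda$, and from below for $\lambda=0$.

In type $D_\mu$, $\mu\geq5$, we have
$\pa_1F=2\theta_1\theta_2+\lambda_1$. For fixed $\theta_2$ the slice of
$E$ has length $O(\min(1,r/|\theta_2|))$, which gives the upper bound.
For the lower bound, $|\nabla f|\lesssim r$ on the set
\[
r^{1/2}\leq\theta_2\leq r^{1/(\mu-2)},\qquad|\theta_1|\leq r/\theta_2,
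\]
whose area is comparable to $r\log(1/r)$ because $\mu-2>2$.

In the remaining types, let $E^0$ be the part of $E$ where
$|\theta_1|\leq r^{1/2}$. For $j\geq1$ let $E^j$ be the part where
$2^{j-1}r^{1/2}<|\theta_1|\leq2^jr^{1/2}$. Since
$|\theta_1^2+G|\leq r$, each slice of $E^j$ with $\theta_2$ fixed has
length $O(2^{-j}r^{1/2})$. We claim that the projection of $E^j$ to the
$\theta_2$-axis has measure $O(2^{2j/3}r^{1/d})$.

For $E_7$ this follows from \eqref{sublevel}, since $G$ is a monic cubic
and $|G|\leq2\cdot4^jr$ on $E^j$. In the other types apply
Lemma~\ref{lem:resultant} with $\ep=\ep'=r$ and $s=2^jr^{1/2}$. It gives
the bound
\[
r^{2/\mu}+2^{3j/(\mu+1)}r^{5/(2\mu+2)}+2^{4j/(\mu+2)}r^{3/(\mu+2)},
\]
which is $O(2^{2j/3}r^{2/\mu})$ because $\mu\geq4$. Summing over $j$
gives the upper bound. The lower bound holds because
$|\nabla f|\lesssim r$ when $|\theta_1|\leq r^{1/2}$ and
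$|\theta_2|\leq r^{1/d}$.
\end{proof}

For $\delta\geq1/3$, Table~\ref{tab:orders} gives
$\Upsilon(r)^{1/2}\asymp rK_\delta(h)$. Lemmas~\ref{lem:wigner} and
\ref{lem:volumes}, together with \eqref{lowervol}, thus prove both bounds
in Theorem~\ref{thm:average} when $k=2$ and $\delta\geq1/3$.

\subsection{The remaining upper bounds}

By Lemma~\ref{lem:dual}(b), we must estimate
$\int e^{i\phi/h}\chi b\,d\theta$ for admissible $b$. Where
\eqref{nonstat} holds, each integration by parts gains a factor $r$, so
the integral is negligible. Elsewhere we change variables by
\eqref{versal}. It therefore suffices to prove
\begin{equation}\label{goal}
\Big|\int e^{iF(\theta,\lambda)/h}b(\theta)\,d\theta\Big|
\lesssim r^{k/2}K_\delta(h)
\end{equation}
uniformly in $\lambda$, for admissible $b$ supported in the unit ball and
$\delta>\delta_*$. We use a version of van der Corput's lemma.

\begin{lemma}\label{lem:vdc}
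Let $J$ be a bounded interval, let $\Phi\in C^2(J)$ be real, and suppose
that $J$ splits into $L$ intervals on which $\Phi'$ is monotone. Let
$\omega\in C^1(J)$ and $\|\omega\|_{BV}=\sup_J|\omega|+\int_J|\omega'|$.
Then for $b\in H^1(\RR)$,
\[
\Big|\int_Je^{i\Phi/h}\omega b\Big|\leq C_L\|\omega\|_{BV}
\big(\rho^{1/2}+\|\ang{\Phi'/r}^{-1}\|_{L^2(J)}\big)\|b\|_{1,\rho}.
\]
\end{lemma}

\begin{proof}
After an integration by parts against $\omega$, it suffices to treat
$\omega=1$ on an arbitrary subinterval of $J$. We may assume that $\Phi'$
is monotone there. Where $|\Phi'|\leq r$, use Cauchy--Schwarz. The rest
consists of at most two intervals. On each, integration by parts bounds
the integral by
\[
\frac{3h}{r}\sup|b|+\int|\rho b'|\,\frac{r}{|\Phi'|}.
\]
Now use $\sup|b|\lesssim\rho^{-1/2}\|b\|_{1,\rho}$ in the first term and
Cauchy--Schwarz in the second.
\end{proof}

\emph{Type $A_\mu$.} The condition $\delta\geq\delta_*$ says that
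$\rho\leq r^{1/\mu}$. Since $F'$ has degree $\mu$, Lemma~\ref{lem:vdc}
and \eqref{sublevel} bound the integral in \eqref{goal} by
$Cr^{1/(2\mu)}=Cr^{1/2}K_\delta(h)$.

\smallskip
When $k=2$, write
$b(\theta)=\int e^{i\zeta\theta_1}b_\zeta(\theta_2)\,d\zeta$. The
functions $b_\zeta$ are supported in $[-1,1]$, and by Cauchy--Schwarz and
Plancherel,
\begin{equation}\label{bzeta}
\int\|b_\zeta\|_{1,\rho}\,d\zeta\lesssim\rho^{-1/2}\|b\|_{2,\rho}
\lesssim\rho^{-1/2}.
\end{equation}

\emph{Type $D_\mu$, $\mu\geq5$.} Insert a fixed cutoff
$\chi_1(\theta_1)$ equal to $1$ on $[-1,1]$. Uniformly in $\zeta$,
\[
\Big|\int e^{i(\theta_1^2\theta_2+(\lambda_1+h\zeta)\theta_1)/h}
\chi_1\,d\theta_1\Big|\lesssim\min\big(1,(h/|\theta_2|)^{1/2}\big).
\]
The right side has norm $O((h\log1/h)^{1/2})$ in $L^2(-1,1)$. With
\eqref{bzeta} we obtain the bound $C(r\log1/h)^{1/2}$, which is
\eqref{goal}.

\smallskip
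Type $D_4$ has $\delta_*=1/3$ and is already settled. In type $E$ we may
assume $\delta<1/3$. By Parseval's formula in $\theta_1$, the integral in
\eqref{goal} equals
\begin{equation}\label{airy}
2\pi h^{1/3}\iint\Ai\big(h^{-2/3}(G+h\zeta)\big)e^{iH/h}b_\zeta\,
d\theta_2\,d\zeta.
\end{equation}
The estimates below are uniform in the constant term of $G$, so we absorb
$h\zeta$ into $G$. Recall \cite[Chapter 11]{Ol} that $\Ai$ is bounded and
has finite total variation on $[-1,\infty)$, that
$|\Ai(s)|\lesssim\ang{s}^{-1/4}$, and that for $s\leq-1$,
\begin{equation}\label{airyasym}
\Ai(s)=\sum_\pm\omega_\pm(s)e^{\pm\frac23i|s|^{3/2}},\qquad
|\omega_\pm|+|s\omega_\pm'|\lesssim|s|^{-1/4}.
\end{equation}

\emph{Type $E_7$.} Since $G$ is a monic cubic, \eqref{sublevel} gives
\[
\|\Ai(h^{-2/3}G)\|_{L^2}^2\lesssim\int\ang{h^{-2/3}G}^{-1/2}\lesssim h^{2/9}.
\]
By \eqref{bzeta}, the expression \eqref{airy} is
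$O(\rho^{-1/2}h^{4/9})$, and $\rho^{-1/2}h^{4/9}=rK_\delta(h)$.

\smallskip
\emph{Types $E_6$ and $E_8$.} Here $\deg H=d+1$, $\deg G\leq d-1$, and
$\delta_*=1/(d+1)$. The condition $\delta\geq\delta_*$ gives
\begin{equation}\label{scales}
\rho\leq r^{1/d},\qquad(rh)^{1/(2d+1)}\leq r^{1/d}.
\end{equation}
In our range $rK_\delta(h)=\rho^{-1/2}h^{1/3}r^{1/(2d)}$. By
\eqref{bzeta} and \eqref{airy}, it remains to prove
\begin{equation}\label{Egoal}
\Big|\int_{-1}^1\Ai(h^{-2/3}G)e^{iH/h}b_\zeta\,d\theta_2\Big|
\lesssim r^{1/(2d)}\|b_\zeta\|_{1,\rho}.
\end{equation}
Split $[-1,1]$ into
\[
J_0=\{h^{-2/3}G\geq-1\},\qquad
J_j=\{4^{j-1}<-h^{-2/3}G\leq4^j\}\quad(j\geq1).
\]
Each set is a union of boundedly many intervals on which $G$ is monotone.
On $J_0$, apply Lemma~\ref{lem:vdc} with $\Phi=H$ and
$\omega=\Ai(h^{-2/3}G)$. By \eqref{sublevel} and \eqref{scales}, this
contribution satisfies \eqref{Egoal}.

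On $J_j$, $j\geq1$, insert \eqref{airyasym}. The amplitudes
$\omega_\pm(h^{-2/3}G)$ have $BV$ norm $O(2^{-j/2})$ on each interval,
and the phases are $\Phi=H\pm\frac23(-G)^{3/2}$. Any zero of $\Phi''$ is
a zero of the polynomial
\[
4G(H'')^2+\big(2GG''+(G')^2\big)^2.
\]
If $G$ has degree $m\leq d-1$, the first term has degree $m+2d-2$. This
exceeds $4m-4$ because $d\leq4$, so the polynomial is nonzero. Hence
$\Phi'$ has boundedly many intervals of monotonicity in $J_j$.

Put $\theta_1=\mp\sqrt{-G}$. Then $|\theta_1|\leq2^jh^{1/3}$,
$\pa_1F=0$, and $\pa_2F=\Phi'$. Lemma~\ref{lem:resultant} with $\ep'=0$,
followed by \eqref{scales}, gives for $l\geq0$
\[
|J_j\cap\{|\Phi'|\leq2^lr\}|\lesssim(2^lr)^{1/d}+(2^{l+3j}rh)^{1/(2d+1)}
\lesssim2^{l/d}\,2^{3j/7}r^{1/d}.
\]
Summing over $l$, we get
$\|\ang{\Phi'/r}^{-1}\|_{L^2(J_j)}\lesssim2^{3j/14}r^{1/(2d)}$. By
Lemma~\ref{lem:vdc}, the contribution of $J_j$ is
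$O(2^{-j/2+3j/14}r^{1/(2d)}\|b_\zeta\|_{1,\rho})$. This is summable in
$j$, which proves \eqref{Egoal}. The upper bound in
Theorem~\ref{thm:average} is now established in all cases.

\subsection{Sharpness}

By Lemma~\ref{lem:dual}(a) and a change of variables,
\[
[g_0]_\rho\gtrsim\Big|\int e^{if/h}b\,d\theta\Big|
\]
for every admissible $b$ whose support shrinks to the origin. Fix
$\beta\in C_c^\infty((-1,1);[0,1])$ equal to $1$ on $[-1/2,1/2]$.

Suppose first that $\delta\geq\delta_*$. The basic building block
generalizes the fold example of \cite[\S6]{GW}. If $\delta\geq1/(m+1)$,
then $\ell=r^{1/m}$ is at least $\rho$. For $|s|\lesssim\ell$ and
$j\geq1$ we have
\begin{equation}\label{phasederiv}
|\pa_s^j(s^{m+1}/h)|\lesssim\ell^{1-j}/\rho\leq\rho^{-j}.
\end{equation}
Consequently $b_m(s)=\ell^{-1/2}\beta(s/\ell)e^{\mp is^{m+1}/h}$ is
admissible, and
\[
\int e^{\pm is^{m+1}/h}b_m\,ds\asymp r^{1/(2m)}.
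\]
Taking $m=\mu$ settles type $A_\mu$.

For $k=2$ we may assume $\delta_*\leq\delta<1/3$. Since
$h^{1/3}/\rho\to0$, rescaling and Parseval's formula give
\[
\int e^{i(\theta_1^3/3+\theta_1G)/h}\beta(\theta_1/\rho)\,d\theta_1
=2\pi h^{1/3}\big(\Ai(h^{-2/3}G)+o(1)\big),
\]
uniformly for $|G|\leq h^{2/3}$. Moreover $\Ai>0$ on $[-1,1]$. In types
$E_6$ and $E_8$ take
\[
b=\rho^{-1/2}\beta(\theta_1/\rho)\,b_d(\theta_2),
\]
which gives the lower bound $\rho^{-1/2}h^{1/3}r^{1/(2d)}$. In type $E_7$
take
\[
b=\rho^{-1/2}\beta(\theta_1/\rho)\,h^{-1/9}\beta(\theta_2/h^{2/9}).
\]
This is admissible because $\delta\geq2/9$, and it gives
$\rho^{-1/2}h^{4/9}$. Both quantities equal $rK_\delta(h)$.

In type $D_\mu$, $\mu\geq5$, put $\ell=r^{1/(\mu-2)}\geq\rho$ and
$L=\log(4\ell/\rho)$. Define $b=0$ for $\theta_2\leq0$, and otherwise
\[
b=(\rho L\theta_2)^{-1/2}\,\beta(\theta_1/\rho)\,
\beta(\theta_2/8\ell)\big(1-\beta(\theta_2/\rho)\big)
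e^{\mp i\theta_2^{\mu-1}/h}.
\]
On the support, $\rho/2\leq\theta_2\leq8\ell$, so $b$ is admissible by
\eqref{phasederiv}. Also $\rho^2\theta_2/h\to\infty$ uniformly there, so
stationary phase gives
\[
\int e^{i\theta_1^2\theta_2/h}\beta(\theta_1/\rho)\,d\theta_1
=e^{i\pi/4}(\pi h/\theta_2)^{1/2}(1+o(1)).
\]
Therefore
\[
\Big|\int e^{if/h}b\,d\theta\Big|\gtrsim(r/L)^{1/2}
\int_\rho^{4\ell}\frac{d\theta_2}{\theta_2}=(rL)^{1/2}.
\]
We have $L=\log4$ when $\delta=\delta_*$, and $L\asymp\log1/h$ when
$\delta>\delta_*$. In both cases $(rL)^{1/2}\asymp rK_\delta(h)$.

Finally let $\delta<\delta_*$, and put $\rho_*=h^{\delta_*}$. In every
type we have shown that
$[g_0]_{\rho_*}\gtrsim(h/\rho_*)^{k/2}h^{-\kappa}$. By
Lemma~\ref{lem:dual}(c),
\[
[g_0]_\rho\gtrsim(\rho_*/\rho)^{k/2}[g_0]_{\rho_*}\gtrsim r^{k/2}h^{-\kappa}.
\]
This completes the proofs of Theorems~\ref{thm:average} and
\ref{thm:main}.\qed

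\begin{thebibliography}{99}

\bibitem{Al} I.~Alexandrova, \emph{Semi-classical wavefront set and
Fourier integral operators}, Canad. J. Math. 60 (2008), 241--263.

\bibitem{Ar} V.~I. Arnol'd, \emph{Normal forms for functions near
degenerate critical points, the Weyl groups of $A_k$, $D_k$, $E_k$ and
Lagrangian singularities}, Funct. Anal. Appl. 6 (1972), 254--272.

\bibitem{AGV} V.~I. Arnol'd, S.~M. Gusein-Zade and A.~N. Varchenko,
\emph{Singularities of Differentiable Maps, Vol.~I}, Birkh\"auser, 1985.

\bibitem{Be} M.~V. Berry, \emph{Semi-classical mechanics in phase space:
a study of Wigner's function}, Philos. Trans. Roy. Soc. London Ser. A 287
(1977), 237--271.

\bibitem{BT} M.~M. Brown and M.~Tacy, \emph{$L^p$ estimates for joint
quasimodes of two pseudodifferential operators whose characteristic sets
have $k$-th order contact}, arXiv:2504.07445.

\bibitem{CC} A.~Chabert and Y.~Colin de Verdi\`ere, \emph{On the
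$L^\infty$ norms of spectral projectors on shrinking intervals: the cases
of some spheres of revolution and of the Euclidean disk},
arXiv:2510.17295.

\bibitem{Du} J.~J. Duistermaat, \emph{Oscillatory integrals, Lagrange
immersions and unfolding of singularities}, Comm. Pure Appl. Math. 27
(1974), 207--281.

\bibitem{GT} J.~Galkowski and J.~A. Toth, \emph{Pointwise bounds for
joint eigenfunctions of quantum completely integrable systems},
arXiv:1810.04232.

\bibitem{GW} S.~Gomes and J.~Wunsch, \emph{Caustics of weakly Lagrangian
distributions}, arXiv:2001.10647.

\bibitem{Ho} L.~H\"ormander, \emph{Oscillatory integrals and multipliers
on $FL^p$}, Ark. Mat. 11 (1973), 1--11.

\bibitem{KTZ} H.~Koch, D.~Tataru and M.~Zworski, \emph{Semiclassical
$L^p$ estimates}, Ann. Henri Poincar\'e 8 (2007), 885--916.

\bibitem{Ol} F.~W.~J. Olver, \emph{Asymptotics and Special Functions},
Academic Press, 1974.

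\bibitem{Ta} M.~Tacy, \emph{$L^p$ estimates for joint quasimodes of
semiclassical pseudodifferential operators whose characteristic sets have
$k$th order contact}, arXiv:1909.12559.

\bibitem{WX} X.~Wu and X.~Xiao, \emph{Trace estimates and improved
pointwise bounds for joint eigenfunctions}, arXiv:2604.22197.

\bibitem{Zw} M.~Zworski, \emph{Semiclassical Analysis}, Graduate Studies
in Mathematics 138, Amer. Math. Soc., 2012.

\end{thebibliography}
\end{document}
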